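# The Bekenstein–Meisels inequality for the wave equation, with a counterexample on Kerr spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekenstein and Meisels' theory of stimulated emission by black holes requires that a black hole reflect at least a Boltzmann fraction of each non-superradiant wave incident on it. We decide this question for the massless scalar field. The inequality holds on Schwarzschild and Reissner–Nordström, and it fails on every rotating subextremal Kerr spacetime. We also prove a lower bound for the reflection coefficient which holds throughout the subextremal Kerr–Newman family. It contains a second Boltzmann factor, belonging to the Cauchy horizon, and on Kerr its exponent is optimal.

## 1. Introduction

The wave equation
$$\Box_g\phi=0 \tag{1}$$
on the exterior of a black hole determines how radiation sent in from far away is divided between infinity and the event horizon. On a Kerr–Newman spacetime the equation separates. Each mode, with frequency $\omega>0$, azimuthal number $m$ and angular index $\ell$, has a reflection coefficient $\mathfrak R$ and an absorptivity $\Gamma=1-|\mathfrak R|^2$. These classical quantities also govern the quantum theory. Let $T$ and $\Omega$ be the temperature and angular velocity of the horizon, and put
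$$x=\frac{\omega-m\Omega}{T}.$$
The mean number of quanta which the black hole emits in the mode is then $\Gamma/(e^x-1)$ [11]. The modes with $x<0$ are the superradiant ones.

A basic problem is to determine how close $\Gamma$ can come to $1$, that is, how black a black hole can be. In 1977, Bekenstein and Meisels [4] resolved the response of a black hole to incident quanta into scattering, spontaneous emission and stimulated emission. In their description $\Gamma=\Gamma_0(1-e^{-x})$, where $1-\Gamma_0$ is the probability that a quantum is scattered back. This makes sense only if
$$\Gamma_0=\frac{\Gamma}{1-e^{-x}}\le 1. \tag{BM}$$
For $x>0$, the inequality says that $|\mathfrak R|^2\ge e^{-x}$. Despite its origin, (BM) is an assertion about the classical equation (1). The description has remained in use (see [3, 1]), but we know of no earlier proof of (BM), nor of a counterexample.

Rigorous work on $\mathfrak R$ has mostly concerned upper bounds. Mode stability, proven by Whiting [18] and extended to real frequencies in [17, 2, 9], shows that $\mathfrak R$ is finite. Its uniform boundedness on Kerr is part of the scattering theory of [10], and explicit estimates are given in [6]. The difficulty with a lower bound is that $\mathfrak R$ can be exponentially small at high frequency. Information in that regime has come from monodromy and matched asymptotics in the complex $r$-plane [13, 8, 19], and from exact connection formulae [5]. These works do not provide a lower bound uniform over all modes.

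In the present paper we obtain such a bound and decide (BM). Let $M$, $a\ge0$ and $Q$ be the parameters of the spacetime, with $a^2+Q^2<M^2$. Let $r_\pm$ be the radii of its horizons, let $\lambda$ be the separation constant defined in Section 2, and set
$$\sigma=\frac{4\pi r_-^2}{r_+-r_-}.$$

**Theorem.** *To every mode of (1) there corresponds a number $Y>0$, defined in (9) below, such that $e^x-1+Y>0$ and*
$$|\mathfrak R|^2=\frac{Y}{e^x-1+Y}. \tag{RF}$$
*In particular $\mathfrak R$ never vanishes, and for $x\ne0$ the inequality (BM) is equivalent to $Y\ge1$. Moreover:*

*(a) If $am\le a^2\omega$, then $Y>3$. If $\lambda\ge4\omega^2r_-^2$, then $Y>2$. Thus (BM) holds for all modes when $a=0$.*

*(b) There is an absolute constant $c_0>0$ such that every mode with $M\omega\ge1$ satisfies*
$$Y\ge c_0\,(M\omega)^{-7}e^{-\sigma\omega}.$$

*(c) Let $Q=0$ and $0<a<M$. For all large $m$ there is a frequency $\omega_m$, with $a\omega_m/m\to1$, such that the mode with $\ell=m$ is non-superradiant and*
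$$Y=e^{-(\sigma+o(1))\,\omega_m}\qquad(m\to\infty).$$
*Thus (BM) fails on every rotating subextremal Kerr spacetime, and the exponent in (b) cannot be improved.*

The proof has three elements:

1. an exact identity, the reflection formula (RF), expressing $\mathfrak R$ through one real solution of an auxiliary equation;
2. a family of flux identities for that equation, one for each ray in the upper half-plane;
3. a potential well of the auxiliary equation, which is produced by rotation.

The auxiliary equation is obtained by a form of Whiting's transformation [18]. We realise it as a Fourier transform, as Petersen and Vasy do in their treatment of mode stability [16]; see also [7] for the underlying symmetry. Flux identities along complex paths are a classical device, known as the Green transform [12].

We derive (RF) in Section 3. The non-rotating case, and with it all of (a), is treated in Section 4. Part (b) is proven in Section 5 and part (c) in Section 6. We comment on the results and their limitations in Section 7.

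## 2. Notation

We set
$$\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-),\qquad D=r_+-r_-,\qquad \varrho^2=r_+r_-,$$
$$K(r)=\omega(r^2+a^2)-am=\omega r^2+\nu,\qquad \nu=a(a\omega-m).$$
In Boyer–Lindquist coordinates, $e^{-i\omega t+im\varphi}\Theta(\theta)R(r)$ solves (1) when
$$-\frac1{\sin\theta}(\sin\theta\,\Theta')'+\Big(a\omega\sin\theta-\frac m{\sin\theta}\Big)^2\Theta=\lambda\Theta,$$
$$(\Delta R')'+\Big(\frac{K^2}{\Delta}-\lambda\Big)R=0. \tag{2}$$
The eigenvalues $\lambda\ge0$ of the first equation are labelled in increasing order by $\ell\ge|m|$, and they depend continuously on $\omega$. If $m\ge a\omega$, the angular potential is at least $(m-a\omega)^2$. Using also the trial function $\sin^m\theta$, we obtain
$$\lambda\ge(m-a\omega)^2\ \text{ for all }\ell,\qquad \lambda\le(m-a\omega)^2+m\ \text{ for }\ell=m. \tag{3}$$

We shall use the abbreviations
$$\zeta_\pm=\frac{K(r_\pm)}{D},\qquad \eta=\zeta_+-\zeta_-=2M\omega,\qquad \xi=\zeta_++\zeta_-,\qquad p=\omega D.$$
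Then $x=4\pi\zeta_+$. The corresponding exponent of the Cauchy horizon is $x_-=4\pi\zeta_-$. Note that
$$x_-<x,\qquad p^2=\eta^2-4\omega^2\varrho^2,\qquad \eta\pm p=2\omega r_\pm .$$

The function
$$E(r)=e^{i\omega r}(r-r_+)^{i\zeta_+}(r-r_-)^{-i\zeta_-}$$
has modulus $1$ for $r>r_+$ and satisfies $E'/E=iK/\Delta$. Let $R_{\rm hor}$ and $R_\infty$ be the solutions of (2) with
$$R_{\rm hor}\sim(r-r_+)^{-i\zeta_+}\quad(r\to r_+),\qquad R_\infty\sim E/r\quad(r\to\infty).$$
By definition, $R_{\rm hor}$ is proportional to $\overline{R_\infty}+\mathfrak R\,R_\infty$.

If $x=0$, then $R_{\rm hor}$ is real, so $|\mathfrak R|=1$ and (RF) holds for any $Y>0$. If $x\neq0$, write
$$R_\infty=A\,\overline{R_{\rm hor}}+B\,R_{\rm hor}.$$
Solving for $R_{\rm hor}$, and using the constancy of $\operatorname{Im}(\Delta R_\infty'\overline{R_\infty})$, we find
$$|\mathfrak R|=|B/A|,\qquad D\zeta_+\big(|A|^2-|B|^2\big)=\omega. \tag{4}$$

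Finally, we recall a standard fact [14, Chapter 7, §2]. Suppose that $q$ is holomorphic near $z=\infty$, with $q=p^2-2p\xi z^{-1}+O(z^{-2})$ and $p>0$. Then $W''+qW=0$ has a solution with an asymptotic expansion
$$W\sim e^{ipz}z^{-i\xi}\,(1+w_1z^{-1}+\cdots).$$
The expansion is uniform in $0\le\arg z\le\pi$ and may be differentiated term by term.

## 3. The reflection formula

Put $\Pi=z(1+z)$ and consider the equation
$$(\Pi G')'=VG,\qquad V=P-\frac{\eta^2z^3}{1+z},\qquad P=\lambda+4\omega\nu z+4\omega^2\varrho^2z^2. \tag{5}$$
Its finite singular points are $z=0$, with exponents $0,0$, and $z=-1$, with exponents $\pm i\eta$. From now on, $G$ denotes the solution which is holomorphic at $0$ with $G(0)=1$. It is real on $(-1,\infty)$.

Multiplication of a solution by $\sqrt\Pi$ transforms (5) into
$$W''+qW=0,\qquad q=-\frac V\Pi+\frac1{4\Pi^2}=p^2-\frac{2p\xi}{z}+O(z^{-2}). \tag{6}$$
Here we used $2p\xi=p^2+\eta^2+4\omega\nu$. Hence (5) has a solution $H$, holomorphic on the closed upper half-plane with $0$ and $-1$ removed, such that
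$$H=e^{ipz}z^{-1-i\xi}\big(1+O(z^{-1})\big),\qquad 0\le\arg z\le\pi. \tag{7}$$
On the positive axis we may write
$$G=\alpha H+\overline{\alpha H}, \tag{8}$$
and $\alpha\ne0$ because $G$ does not vanish identically. We define
$$Y=4\pi p\,|\alpha|^2>0. \tag{9}$$

To relate $Y$ to $\mathfrak R$, substitute $R=ES$ in (2). This gives
$$(\Delta S')'+2iKS'+iK'S-\lambda S=0. \tag{10}$$
We look for a solution of the form
$$S(r)=\int e^{2i\omega rz}F(z)\,dz,$$
where $F$ is a tempered distribution. Under this transform $\partial_r$ becomes $2i\omega z$, and $r$ becomes $\frac{i}{2\omega}\partial_z$. Equation (10) therefore becomes
$$(\Pi F')'+2i\eta z^2F'+2i\eta zF-PF=0. \tag{11}$$
The substitution $F=e^{-i\eta z}(1+z)^{i\eta}G$ turns (11) into (5). We take
$$F=e^{-i\eta z}(1+z)^{i\eta}\,G(z)\,\mathbf 1_{\{z>0\}}.$$
Since $\Pi$ and $z^2$ vanish at $0$, the jump at $z=0$ produces no delta function in (11). Thus $F$ solves (11) on the whole line, and $S$ is a classical solution of (10) for $r>r_+$.

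By (7) and (8), we can decompose
$$F=F_0+e^{-2i\omega r_+z}f_++e^{-2i\omega r_-z}f_-.$$
Here $F_0$ is smooth and compactly supported on $[0,\infty)$, with $F_0(0)=1$. The functions $f_\pm$ are smooth, vanish for $z\le1$, and satisfy $f_\pm^{(j)}=O(z^{-1-j})$ for all $j$. Furthermore,
$$f_+=\bar\alpha\,z^{-1+2i\zeta_+}+O(z^{-2}).$$
The contribution of $f_\pm$ to $S$ is smooth away from $r=r_\pm$ and decays rapidly as $r\to\infty$. Integrating by parts in the contribution of $F_0$, we obtain $S=\frac{i}{2\omega r}+O(r^{-2})$. Consequently
$$R_\infty=-2i\omega ES.$$

Now let $x\ne0$, and let $h=2\omega(r-r_+)$ decrease to $0$. Writing $\Gamma_{\rm E}$ for Euler's function, we have
$$\int_1^\infty e^{ihz}z^{-1+2i\zeta_+}\,dz=\Gamma_{\rm E}(2i\zeta_+)\,e^{-\pi\zeta_+}h^{-2i\zeta_+}-\frac1{2i\zeta_+}+O(h).$$
All remaining contributions to $S$ are continuous at $r_+$. The coefficient of $(r-r_+)^{-i\zeta_+}$ in $R_\infty$ therefore has modulus
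$$|B|=2\omega|\alpha|\,|\Gamma_{\rm E}(2i\zeta_+)|\,e^{-\pi\zeta_+}.$$
Since $|\Gamma_{\rm E}(iy)|^2=\pi/(y\sinh\pi y)$, we obtain from this and (4)
$$D\zeta_+|B|^2=\omega\,\frac{Y}{e^x-1},\qquad D\zeta_+|A|^2=\omega\,\frac{e^x-1+Y}{e^x-1}.$$

This is (RF), provided that $e^x-1+Y>0$. The latter is clear for $x\ge0$. For $x<0$ it is the known mode stability on the real axis, which we recover in (15) below. Finally, (RF) gives
$$\Gamma_0=\frac{e^x}{e^x-1+Y},$$
so (BM) is equivalent to $Y\ge1$.

## 4. The non-rotating case

We now express $Y$ as a flux. Define
$$J(z)=\operatorname{Im}\big(\Pi H'\overline H\big).$$
On each of the intervals $(-\infty,-1)$, $(-1,0)$ and $(0,\infty)$, equation (5) is real and $J$ is constant. By (7), $J=p$ on $(0,\infty)$.

Near the origin we have $H=\beta\,G\log z+H_0$, with $H_0$ holomorphic. Evaluating the constant Wronskian $\Pi(GH'-G'H)$ at $0$ and at $+\infty$, we find
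$$\beta=2ip\bar\alpha,\qquad |\beta|^2=\frac{pY}{\pi}. \tag{12}$$
As $z\to0$ along the ray $\arg z=\vartheta$, where $0\le\vartheta\le\pi$, we have $\Pi H'=\beta+O(|z\log z|)$. Hence $J$ tends to
$$\operatorname{Im}\big(\beta\overline{H_0(0)}\big)-\vartheta|\beta|^2.$$
This limit equals $p$ for $\vartheta=0$. Therefore
$$\lim_{s\downarrow0}J(se^{i\vartheta})=p\Big(1-\frac\vartheta\pi\,Y\Big). \tag{13}$$

On the ray $z=se^{i\vartheta}$, equation (5) gives
$$s\frac{d}{ds}\big(\Pi H'\overline H\big)=zV|H|^2+s^2(1+z)|H'|^2.$$
For $0<\vartheta<\pi$, both $H$ and $H'$ decay exponentially along the ray. Taking imaginary parts and integrating, we obtain
$$p\Big(\frac\vartheta\pi\,Y-1\Big)=\int_0^\infty\Big(s^2\sin\vartheta\,|H'|^2+\frac{\operatorname{Im}(zV)}{s}\,|H|^2\Big)\,ds. \tag{$\vartheta$-Flux}$$
Thus $Y>\pi/\vartheta$ whenever $\operatorname{Im}(zV)\ge0$ along the ray.

Let us first take $\vartheta=\pi/3$. Then $z^3=-s^3$, and
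$$\operatorname{Im}(zV)=\frac{\sqrt3}2\Big(\lambda s+4\omega\nu s^2+\frac{\eta^2s^4}{|1+z|^2}\Big).$$
This is non-negative if $\nu\ge0$, that is, if $am\le a^2\omega$. In that case $Y>3$. When $a=0$ we have $\nu=0$, so every mode is covered.

Next we take $\vartheta=\pi/2$. Now
$$\frac{\operatorname{Im}(zV)}s=\lambda-\eta^2-p^2+p^2(1+s^2)+\frac{\eta^2}{1+s^2}\ \ge\ \lambda-(\eta-p)^2=\lambda-4\omega^2r_-^2 .$$
Hence $Y>2$ if $\lambda\ge4\omega^2r_-^2$. This proves (a).

**Remark 1.** By (a) and (3), a mode can violate (BM) only if $a>0$ and
$$a\omega<m<(a+2r_-)\,\omega .$$
In particular, (BM) holds for all axisymmetric and counter-rotating modes. It also holds for each fixed $(\ell,m)$ once $\omega$ is large enough.

## 5. The general lower bound

For the remaining modes we follow the flux along the negative axis. Let $u_\pm$ be the Frobenius solutions of (5) at $z=-1$, normalised by $u_\pm\sim(1+z)^{\pm i\eta}$. On $(-1,0)$ they are complex conjugates, and we write
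$$H=A_1u_-+B_1u_+,\qquad G=g\,u_++\bar g\,u_-.$$

By (13), $J=p(1-Y)$ on $(-1,0)$. By (7), $J=pe^{2\pi\xi}$ on $(-\infty,-1)$. Passing above the point $-1$ multiplies the modulus of $(1+z)^{\pm i\eta}$ by $e^{\mp\pi\eta}$. Computing $J$ on both sides of $-1$, and using $2\pi(\xi-\eta)=x_-$, we obtain
$$\eta\big(|A_1|^2-|B_1|^2\big)=p(1-Y),\qquad \eta\big(|A_1|^2-e^{-4\pi\eta}|B_1|^2\big)=p\,e^{x_-}. \tag{14}$$
In particular $1-Y\le e^{x_-}$, so that for every mode
$$e^x-1+Y\ge e^x-e^{x_-}>0. \tag{15}$$
This completes the proof of (RF).

To prove (b), we may assume that $Y\le\frac12$. Then $|B_1|\le|A_1|$, and (14) gives
$$|A_1|-|B_1|\ge\frac{p}{4\eta|A_1|},\qquad |A_1|^2\le\frac{p\,e^{x_-}}{\eta(1-e^{-4\pi\eta})}.$$
The Wronskian of $G$ and $H$, evaluated at $-1$, is $\beta=2i\eta(gA_1-\bar gB_1)$. Thus $|\beta|\ge p|g|/(2|A_1|)$, and by (12),
$$Y\ge\frac\pi4\,\eta\,(1-e^{-4\pi\eta})\,|g|^2\,e^{-x_-}. \tag{16}$$

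It remains to bound $|g|$ from below. By (a), our assumption on $Y$ implies that $\nu<0$ and $\lambda<4\omega^2r_-^2\le\eta^2$. By (3), $|\nu|\le a\sqrt\lambda\le M\eta$. Put $y=-z\in(0,1)$. The polynomial $P(-y)$ has non-negative coefficients, and
$$P(-1)=\lambda+4\omega|\nu|+4\omega^2\varrho^2\le4\eta^2 .$$
Equation (5) reads $\partial_y\big(y(1-y)\partial_yG\big)=-VG$. Define
$$U=y(1-y)V=(1-y)\,yP(-y)+\eta^2y^4,\qquad \mathcal E=\big(y(1-y)\partial_yG\big)^2+UG^2.$$
Then $\partial_y\mathcal E=(\partial_yU)\,G^2$, and $\mathcal E\to4\eta^2|g|^2$ as $y\to1$.

We have $\partial_yU\ge-yP(-y)$. For $y\le\frac12$ we have $yP(-y)\le2U$, while for $y\ge\frac12$ we have $yP(-y)\le4\eta^2\le64U$. Hence $\partial_y\mathcal E\ge-64\,\mathcal E$, and
$$4\eta^2|g|^2\ge e^{-64}\,\mathcal E(y_0)\qquad\text{for every }y_0\in(0,1).$$

On $[0,\frac12]$ we have $0\le V\le5\eta^2$. Integrating the equation twice shows that $1-10\eta^2y\le G\le1$ there, for as long as $G$ stays positive. Since $\eta\ge2$, we may take $y_0=1/(20\eta^2)$. At this point $G\ge\frac12$, so $\mathcal E(y_0)\ge\frac14\eta^2y_0^4$. It follows that $|g|^2\ge c\,\eta^{-8}$ for an absolute constant $c>0$.

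Finally, $\nu<0$ implies
$$x_-=\frac{4\pi(\omega r_-^2+\nu)}{D}\le\sigma\omega.$$
Substituting these two bounds into (16) proves (b).

## 6. The Kerr case

Let $Q=0$ and $0<a<M$, so that $\varrho=a$. We consider the modes
$$\ell=m,\qquad \omega=\frac{m}{a(1+2\epsilon)},\qquad 0\le\epsilon\le m^{-1/4},$$
with $m$ large. Then $\nu=-2\epsilon a^2\omega$. By (3), $\lambda=4\epsilon^2a^2\omega^2+\lambda_1$ with $0\le\lambda_1\le m$. The potential in (5) becomes
$$V=4\omega^2\Big(a^2(z-\epsilon)^2-\frac{M^2z^3}{1+z}\Big)+\lambda_1. \tag{17}$$
As $m\to\infty$, we have $V/(4\omega^2)\to v$, uniformly in $\epsilon$ and locally uniformly in $z\ge0$, where
$$v(z)=(M^2-a^2)\,\frac{z^2(b-z)}{1+z},\qquad b=\frac{a^2}{M^2-a^2}.$$
The limit $v$ is a barrier on $(0,b)$. Using $M^2-a^2=D^2/4$ and $\sqrt{1+b}=2M/D$, we compute its action:
$$\int_0^b\sqrt{\frac v\Pi}\,dz=\frac D2\int_0^b\frac{\sqrt{z(b-z)}}{1+z}\,dz=\frac{\pi D}4\big(\sqrt{1+b}-1\big)^2=\frac\sigma4. \tag{18}$$

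For $\epsilon>0$ not too small, (17) also has a narrow well near $z=\epsilon$. We shall use this well to tune the frequency so that $G$ decays across the barrier.

Fix a small $\delta>0$ and put $z_1=b-\delta$. In what follows, $m$ is large depending on $\delta$, $a$ and $M$. Constants $C$ depend only on $a$ and $M$, and constants $C_\delta$ may also depend on $\delta$.

**Choice of the frequency.** For $\epsilon=0$ we have $V\ge4\omega^2v\ge0$ on $[0,z_1]$. Hence $G\ge1$ on this interval.

For $\epsilon=m^{-1/4}$, consider the interval
$$I=\Big\{z:\ |z-\epsilon|\le\frac M{4a}\,\epsilon^{3/2}\Big\}\subset(0,z_1).$$
On $I$ we have $\Pi\le2\epsilon$ and $z^3/(1+z)\ge\epsilon^3/2$. Since $\omega^2\epsilon^3$ is of order $m^{5/4}$ while $\lambda_1\le m$, formula (17) gives
$$V\le-M^2\omega^2\epsilon^3\quad\text{on }I.$$
By Sturm's comparison theorem, $G$ vanishes in every closed subinterval of $I$ of length $\pi\sqrt2/(M\omega\epsilon)$. This length is of order $m^{-3/4}$, whereas $|I|$ is of order $m^{-3/8}$. Thus $G$ has a zero in $I$.

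The function $G$ depends continuously on $\epsilon$. Choose the smallest $\epsilon\in[0,m^{-1/4}]$ for which $G$ has a zero in $[0,z_1]$. This value is positive, and by continuity $G\ge0$ on $[0,z_1]$. A zero in the interior would be double, which is impossible. Therefore
$$G>0\ \text{ on }[0,z_1),\qquad G(z_1)=0. \tag{19}$$
We keep this value of $\epsilon$, and estimate $G$ from $z=0$ out to infinity.

**Before the barrier.** On $[0,\delta]$ we have $|V|\le C\delta^2\omega^2$. Iterating the integral equation
$$G(z)=1+\int_0^z\frac1{\Pi(z')}\int_0^{z'}VG\,dz''\,dz',$$
and using $\Pi\ge z$, we find
$$G(\delta)\le\sum_{n\ge0}\frac{(C\delta^3\omega^2)^n}{(n!)^2}\le e^{C\delta\omega}.$$

**Across the barrier.** On $[\delta,z_1]$ the function $v$ has a positive lower bound, and so $V>0$. Set
$$\Psi(z)=\exp\Big(-2(1-\delta)\,\omega\int_\delta^z\sqrt{v/\Pi}\Big).$$
For large $m$ it satisfies
$$(\Pi\Psi')'\le\big(4(1-\delta)^2\omega^2v+C_\delta\,\omega\big)\Psi\le V\Psi.$$
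By (19) and the maximum principle, $G\le G(\delta)\Psi$ on $[\delta,z_1]$.

On the same interval $\Pi G'$ is increasing, and it is negative at $z_1$. Since $\Pi$ is increasing, it follows that $|G'|\ge|G'(z_1)|$ there. Hence $\delta\,|G'(z_1)|\le G(z_1-\delta)$. The integrand in (18) is bounded, so we conclude that
$$G(z_1)=0,\qquad |G'(z_1)|\le\delta^{-1}e^{-\sigma\omega/2+C\delta\omega}. \tag{20}$$

**Beyond the barrier.** We pass to $W=\sqrt\Pi\,G$, which solves (6). On $[b-\delta,b+\delta]$ we have $|q|\le C\delta\omega^2$. By Gronwall's inequality, $W'^2+\delta\omega^2W^2$ grows by at most a factor $e^{C\delta\omega}$ across this interval.

The function $q/\omega^2$ is a polynomial of degree four divided by $\Pi^2$, and its coefficients converge as $m\to\infty$. Its limit is
$$\frac{D^2z(z-b)}{(1+z)^2}.$$
Consequently, on $[b+\delta,\infty)$,
$$C_\delta^{-1}\omega^2\le q\le C_\delta\,\omega^2,\qquad \int_{b+\delta}^\infty\frac{|q'|}{q}\,dz\le C_\delta .$$
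Since $(W'^2+qW^2)'=q'W^2$, the quantity $W'^2+qW^2$ grows by at most a factor $C_\delta$ on this interval. By (7)–(9), its limit at infinity is $4p^2|\alpha|^2=pY/\pi$. Combining these estimates with (20), we arrive at
$$Y\le C_\delta\,e^{-(\sigma-C\delta)\,\omega}.$$

We now let $\delta$ tend to $0$ sufficiently slowly as $m\to\infty$. This produces frequencies $\omega_m$, with $a\omega_m/m\to1$, for which $Y\le e^{-(\sigma+o(1))\omega_m}$. Part (b) supplies the matching lower bound. For these modes,
$$x=\frac{4\pi\omega_m\,(r_+^2-2\epsilon a^2)}{D}>0,$$
so they are non-superradiant. As $\sigma>0$, they have $Y<1$ for large $m$. This proves (c) and completes the proof of the Theorem. $\qquad\blacksquare$

## 7. Discussion

For the modes constructed in Section 6 we have $x_-=(\sigma+o(1))\,\omega$. By (RF),
$$|\mathfrak R|^2=e^{-x-x_-+o(\omega)}=\exp\Big(-\Big(\frac{4\pi(r_+^2+r_-^2)}{r_+-r_-}+o(1)\Big)\omega\Big).$$
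The bound (BM) thus fails by the Boltzmann factor of the Cauchy horizon, although $\mathfrak R$ is defined entirely by the exterior region.

It is instructive to compare (RF) with the formulae derived by Neitzke [13] through asymptotic matching at large imaginary frequency. They have the same shape, with $Y$ replaced by $4$ for Schwarzschild and by $3+3e^{x_-}$ for Reissner–Nordström. The Cauchy horizon already appears there, but it increases the reflection. The recent high-frequency computations on Kerr in [19] treat, as far as we know, fixed $(\ell,m)$. By Remark 1, no violation can be seen in that limit.

The well used in Section 6 has a geometric interpretation, on which the proof does not rely. For equatorial null geodesics one has $\lambda=\nu^2/a^2$, and the radial motion is governed by
$$K^2-\Delta\lambda=r\Big(\omega^2r^3+\Big(2\omega\nu-\frac{\nu^2}{a^2}\Big)r+\frac{2M\nu^2}{a^2}\Big).$$
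For small $\epsilon>0$, this expression is positive on an interval $0<r<(2+o(1))M\epsilon$ and negative immediately on either side of it. The frequencies $\omega_m$ may be thought of as resonances of the light rays confined to this interval, next to the ring singularity.

The probability distribution of Bekenstein and Meisels was derived from quantum field theory by Panangaden and Wald [15], and it is unaffected by our results. What fails is its decomposition into scattering and emission processes. For the modes in (c), the would-be scattering probability
$$1-\Gamma_0=\frac{Y-1}{e^x-1+Y}$$
is negative, though exponentially small.

We have treated only the neutral massless scalar field. This suffices to disprove (BM) as a general principle, but we make no claim about electromagnetic or gravitational waves. When $a$ and $Q$ are both non-zero, parts (a) and (b) apply, and we have not determined for which such parameters a violation occurs.
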